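# A short proof of the Schwarzian formula for relative entropy in chiral CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollands and Panebianco computed the relative entropy between the vacuum of a chiral conformal field theory and its image under a diffeomorphism. We give a short proof of their formulas, for half-lines and bounded intervals and for both orders of the states. The difference between the entropy and its claimed value is the same for an interval and its complement. Monotonicity and one cut-off then force this difference to vanish.

## 1. Statement and background

Write $S^1=\mathbb R\cup\{\infty\}$, and let $\mathrm{Diff}$ be its group of smooth orientation-preserving diffeomorphisms. An *interval* $I$ is a nonempty, nondense open arc, and $I'$ is the interior of its complement.

Let $\mathcal A$ be the Virasoro net of central charge $c$, or any diffeomorphism covariant net with that central charge. Let $\Omega$ be its vacuum vector and $V$ its projective representation of $\mathrm{Diff}$. We write $S_I(\psi\|\xi)$ for the Araki relative entropy of the vector states of $\psi$ and $\xi$ on $\mathcal A(I)$.

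For a smooth increasing diffeomorphism $\eta$ of $\mathbb R$, put

$$
\operatorname{Sch}\eta=\Big(\frac{\eta''}{\eta'}\Big)'-\frac12\Big(\frac{\eta''}{\eta'}\Big)^2,\qquad
e_\eta=\frac c{24}\Big(\frac{\eta''}{\eta'}\Big)^2,\qquad
D_{(a,b)}(u)=\frac{(b-u)(u-a)}{b-a},
$$

$$
F_{(a,b)}(\eta)=-\frac c{12}\int_a^b D_{(a,b)}\operatorname{Sch}\eta\,du
+\frac c{12}\log\frac{\eta'(a)\,\eta'(b)\,(b-a)^2}{(\eta(b)-\eta(a))^2}. \tag{1}
$$

Say that a unitary $W$ *implements* a smooth increasing diffeomorphism $\rho$ of $\mathbb R$ if $\operatorname{Ad}W=\operatorname{Ad}V(\tilde\rho)$ on $\mathcal A(J)$ whenever $J$ is a bounded interval and $\tilde\rho\in\mathrm{Diff}$ agrees with $\rho$ on $J$. Such extensions $\tilde\rho$ always exist.

Let $B(\infty)$ be the group of piecewise smooth $C^1$ diffeomorphisms of $S^1$ that are smooth away from $\infty$ and fix $\infty$ with derivative $1$.

**Theorem.** *Let $W$ implement $\rho$, and let $\eta=\rho^{-1}$.*

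**(a)** *For every bounded interval $(a,b)$,*

$$
S_{(a,b)}(W\Omega\|\Omega)=F_{(a,b)}(\eta),\qquad
S_{(a,b)}(\Omega\|W\Omega)=F_{(\eta(a),\eta(b))}(\rho).
$$

**(b)** *If $\rho'$ has a finite positive limit at $+\infty$, then for every $t\in\mathbb R$, as identities in $[0,\infty]$,*

$$
S_{(t,\infty)}(W\Omega\|\Omega)=\frac c{24}\int_t^\infty (u-t)\Big(\frac{\eta''(u)}{\eta'(u)}\Big)^2du,
$$

$$
S_{(t,\infty)}(\Omega\|W\Omega)=\frac c{24}\int_{\eta(t)}^\infty (u-\eta(t))\Big(\frac{\rho''(u)}{\rho'(u)}\Big)^2du.
$$

**(c)** *Parts (a) and (b) apply to every $\rho\in B(\infty)$ with $W=V(\rho)$, and then all four entropies are finite.*

Part (c) comprises both main theorems of Panebianco [P1, §§4–5]. It gives the quantum null energy condition for these states in the form $\frac{d^2}{dt^2}S_{(t,\infty)}(W\Omega\|\Omega)=e_\eta(t)\ge0$.

### Previous work

Hollands [H] proved the half-line formula for flows of compactly supported vector fields that vanish at the endpoint. Panebianco [P1], building on that proof, obtained (c). Together these papers give the only proof of the full statement that I know. It has three stages.

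1. When $\rho$ fixes the endpoints with derivative $1$, it is cut into two $C^1$ diffeomorphisms. This requires implementing nonsmooth diffeomorphisms, even when $\rho$ is smooth.
2. For other endpoint derivatives, an ansatz is made for the Connes cocycle. Its phase is studied through a cohomological equation involving the Bott cocycle.
3. The remaining constant is determined by estimates on specially constructed sequences of diffeomorphisms. Three such families are used in [P1, §5].

More recently, Xu [X, Lemma 3.2] showed directly that for smooth diffeomorphisms the entropy is finite and linear in $c$, without evaluating it. Wall's "ant formula" [W], proved in [CF, HL, Fa], expresses the derivative of a half-line entropy as an infimum of energies over all purifications. We use none of these results.

### What is new

The contribution is the proof, which removes all three stages above. It factorizes no unitary and computes no cocycle. Its main argument involves only smooth diffeomorphisms, treats all intervals at once, and needs no prior proof of finiteness.

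Two ideas are borrowed. Lemma 1 is a form of the known entropy sum rule; see [CF, Lemma 1] and [X, Lemma 3.1]. We prove it without their finiteness assumptions. Bounding the derivative of an entropy by the energy of a well-chosen extension goes back to [W, CF]. As I recall, extensions whose energy is lowered by stretching also appear in [FH] and, combined with the results of [CF], in Panebianco's treatment of loop groups [P2].

## 2. Standard facts

**Conformal nets.** We use the following; see [GF], [FH] and the summary in [DIT, §2].

**(N1) Covariance.** For $\gamma\in\mathrm{Diff}$ we have $V(\gamma)\mathcal A(I)V(\gamma)^*=\mathcal A(\gamma I)$, and the action of $\operatorname{Ad}V(\gamma)$ on $\mathcal A(I)$ depends only on $\gamma|_I$. Möbius transformations fix $\Omega$ up to a phase.

**(N2) Reeh–Schlieder, duality, additivity.** The vector $\Omega$ is cyclic and separating for $\mathcal A(I)$, and $\mathcal A(I)'=\mathcal A(I')$. If $I_n\uparrow I$, the algebras $\mathcal A(I_n)$ increase and generate $\mathcal A(I)$.

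For $\eta\in\mathrm{Diff}$ put $\psi_\eta=V(\eta)^*\Omega$. By (N1) and (N2), it is cyclic and separating for every $\mathcal A(I)$.

Let $D_I$ be the Möbius vector field that vanishes at the endpoints of $I$ and has derivative $1$ at the initial one. This agrees with $D_{(a,b)}$ above, and $D_{I'}=-D_I$. Let $\Delta_I$ be the modular operator of $(\mathcal A(I),\Omega)$, and put $K_I=-\log\Delta_I$.

**(N3) Modular energy.** The vector $\psi_\eta$ lies in the domain of $K_I$, and

$$
\langle\psi_\eta,K_I\psi_\eta\rangle=-\frac c{12}\int_{S^1}D_I\operatorname{Sch}\eta\,du .
$$

Indeed, the Bisognano–Wichmann theorem says that $K_I=2\pi\Theta(D_I)$, where $\Theta$ is the stress tensor. Now take the vacuum expectation of the transformation law

$$
V(\eta)\Theta(f)V(\eta)^*=\Theta(\eta_*f)-\frac c{24\pi}\int f\operatorname{Sch}\eta\,du,
$$

which holds on the $V$-invariant space of smooth vectors of $L_0$.

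The operator $V(\rho)$ in part (c) is defined by the extension of $V$ to piecewise smooth $C^1$ diffeomorphisms, for which (N1) still holds [DIT, Proposition A.4]. We need this extension only to know that $V(\rho)$ exists and implements $\rho$.

**Relative entropy.** Let $\psi,\Omega$ be cyclic and separating unit vectors for a von Neumann algebra $M$. Put $\Delta_{\Omega,\psi}=T^*T$, where $T$ is the closure of $x\psi\mapsto x^*\Omega$ for $x\in M$. Write $\Delta_\psi=\Delta_{\psi,\psi}$, and use primes for the corresponding operators of $M'$. By definition,

$$
S_M(\psi\|\Omega)=-\langle\psi,\log\Delta_{\Omega,\psi}\,\psi\rangle\in[0,\infty],
$$

understood as a spectral integral.

This quantity depends only on the two states on $M$, vanishes when they agree, and is invariant under isomorphisms. It increases with the algebra and is continuous along increasing sequences of subalgebras that generate $M$ [K; OP, Ch. 5].

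We also use the identity

$$
\Delta_{\Omega,\psi}^{is}\,\Delta_\psi^{-is}=\Delta_\Omega^{is}\,(\Delta'_{\Omega,\psi})^{is}\qquad(s\in\mathbb R). \tag{2}
$$

Its two sides are the two usual expressions for the Connes cocycle; see [AM, Appendix C] or [HL, §2]. Inner products are linear in the second variable.

## 3. Three lemmas

### The sum rule

**Lemma 1.** *If $\psi$ lies in the domain of $K=-\log\Delta_\Omega$, then*

$$
S_M(\psi\|\Omega)=S_{M'}(\psi\|\Omega)+\langle\psi,K\psi\rangle,
$$

*where both sides may be $+\infty$.*

*Proof.* Let $A=-\log\Delta_{\Omega,\psi}$ and $B=-\log\Delta'_{\Omega,\psi}$, with spectral measures $\mu$ and $\nu$ in the vector $\psi$. The two entropies are the means of $\mu$ and $\nu$. Since $\int e^{-x}d\mu=\int e^{-x}d\nu=\|\Omega\|^2$, the negative part of $x$ is integrable for both measures.

Applying (2) to $\psi$ gives $e^{isA}\psi=e^{isK}e^{isB}\psi$. Hence

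$$
q(s):=\int\sin(sx)\,d(\mu-\nu)(x)=\operatorname{Im}\big\langle(e^{-isK}-1)\psi,\;e^{isB}\psi\big\rangle .
$$

Thus $|q(s)|\le|s|\,\|K\psi\|$, and $q(s)/s\to\langle\psi,K\psi\rangle$ as $s\to0$. By Fubini's theorem, for $\varepsilon>0$,

$$
\int\frac{x\,d\mu(x)}{1+\varepsilon^2x^2}
=\int\frac{x\,d\nu(x)}{1+\varepsilon^2x^2}
+\int_0^\infty e^{-s}\,\frac{q(\varepsilon s)}{\varepsilon}\,ds .
$$

Let $\varepsilon\downarrow0$. The first two integrals tend to the two entropies, by monotone convergence on $x>0$ and on $x<0$. The last tends to $\langle\psi,K\psi\rangle$ by dominated convergence. ∎

### The functional $F$

By the chain rule for the Schwarzian, the one-form $D_I\operatorname{Sch}\eta\,du$ is unchanged by Möbius changes of coordinate in the source and target of $\eta$. So is the argument of the logarithm in (1), because every Möbius map $m$ satisfies

$$
(m(x)-m(y))^2=m'(x)\,m'(y)\,(x-y)^2 .
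$$

We may therefore define $F_I(\eta)$ for every interval $I$ and every $\eta\in\mathrm{Diff}$, by using (1) in any Möbius coordinates in which $I$ and $\eta I$ are bounded. The result is continuous in the endpoints of $I$ and depends only on $\eta|_I$. It satisfies $F_I(m\eta n)=F_{nI}(\eta)$ for Möbius maps $m,n$.

The logarithmic term is symmetric in the two endpoints, and $D_{I'}=-D_I$. Hence

$$
F_I(\eta)-F_{I'}(\eta)=-\frac c{12}\int_{S^1}D_I\operatorname{Sch}\eta\,du. \tag{3}
$$

**Lemma 2.** *Let $\eta$ be a smooth increasing diffeomorphism of $\mathbb R$. If $\eta'$ has a finite positive limit at $+\infty$, respectively at $-\infty$, then*

$$
\lim_{b\to+\infty}F_{(t,b)}(\eta)=\int_t^\infty(u-t)\,e_\eta\,du,
\quad\text{respectively}\quad
\lim_{a\to-\infty}F_{(a,t)}(\eta)=\int_{-\infty}^t(t-u)\,e_\eta\,du .
$$

*Proof.* Put $\phi=\log\eta'$, so that $\operatorname{Sch}\eta=\phi''-\frac12\phi'^2$. Write $\operatorname{av}$ for the average over $(a,b)$. Two integrations by parts give

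$$
\int_a^bD_{(a,b)}\phi''\,du=\phi(a)+\phi(b)-2\operatorname{av}\phi .
$$

Substituting in (1),

$$
F_{(a,b)}(\eta)=\int_a^bD_{(a,b)}\,e_\eta\,du+\frac c6\big(\operatorname{av}\phi-\log\operatorname{av}e^\phi\big).
$$

Take $a=t$ and let $b\to+\infty$. The bracket tends to $0$ because $\phi$ has a finite limit. Also $D_{(t,b)}(u)\uparrow u-t$ for $u>t$, so monotone convergence applies to the integral. The other limit is symmetric. ∎

Let $G=\{\eta\in\mathrm{Diff}:\eta(\infty)=\infty\}$. For $\eta\in G$, smoothness in the coordinate $1/u$ gives

$$
\eta(u)=\beta u+h(1/u)\qquad\text{for large }|u|, \tag{4}
$$

with $\beta>0$ and $h$ smooth near $0$. Thus $\eta'\to\beta$ and $e_\eta=O(u^{-6})$. In particular the *energy*

$$
E(\eta)=\int_{\mathbb R}e_\eta\,du
$$

is finite. By Lemma 2 and continuity in the endpoints, every $\eta\in G$ satisfies

$$
F_{(t,\infty)}(\eta)=\int_{\mathbb R}(u-t)_+\,e_\eta\,du,\qquad
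F_{(-\infty,t)}(\eta)=\int_{\mathbb R}(t-u)_+\,e_\eta\,du. \tag{5}
$$

Both expressions are Lipschitz in $t$ with constant $E(\eta)$.

### Prescribing two germs with small energy

**Lemma 3.** *Let $\eta\in G$, $t\in\mathbb R$ and $\varepsilon>0$. There is $\zeta\in G$ that agrees with $\eta$ near $t$ and near $\infty$, is affine on some interval, and has $E(\zeta)<\varepsilon$.*

*Proof.* Translating source and target, assume $t=\eta(t)=0$. Let $\alpha=\eta'(0)$, and let $\beta$ be as in (4). Choose $g\in G$ equal to $\alpha u$ near $0$ and to $\beta u$ for large $|u|$. The map $Lg(u/L)$ has the same two properties and has energy $E(g)/L$. So we may assume $E(g)<\varepsilon$.

Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For large $N$ put

$$
\zeta(u)=g(u)+\big[\chi(Nu)+1-\chi(u/N)\big]\big(\eta(u)-g(u)\big).
$$

Then $\zeta=\eta$ for $|u|\le1/N$ and for $|u|\ge2N$. The following estimates have constants independent of $N$.

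- On $|u|\le2/N$, the smooth function $\eta-g$ vanishes to second order at $0$. Hence $\zeta'=\alpha+O(1/N)$ and $\zeta''=O(1)$.
- On $2/N\le|u|\le N$, we have $\zeta=g$.
- On $|u|\ge N$, we have $\eta-g=h(1/u)$, and the $k$-th derivative of $\chi(u/N)$ is $O(|u|^{-k})$. Hence $\zeta'=\beta+O(1/N)$ and $\zeta''=O(u^{-2})$.

For large $N$ it follows that $\zeta'>0$, so $\zeta\in G$, and that $E(\zeta)\le E(g)+O(1/N)<\varepsilon$. Finally, $\zeta(u)=\alpha u$ on $(2/N,3/N)$. ∎

## 4. The main argument

**Proposition.** *For every $\eta\in\mathrm{Diff}$ and every interval $I$,*

$$
S_I(\psi_\eta\|\Omega)=F_I(\eta).
$$

*Proof.* Consider the difference

$$
R_I(\eta)=S_I(\psi_\eta\|\Omega)-F_I(\eta)\in(-\infty,+\infty].
$$

By (N1) and the properties of $F$, it depends only on $\eta|_I$, and

$$
R_I(m\eta n)=R_{nI}(\eta)\qquad\text{for Möbius maps }m,n. \tag{6}
$$

In particular $R_I(\eta)=R_I(\mathrm{id})=0$ if $\eta$ is Möbius on $I$. Lemma 1, duality, (N3) and (3) give

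$$
R_I(\eta)=R_{I'}(\eta). \tag{7}
$$

**Step 1: $R_I(\eta)$ depends only on the germs of $\eta$ at the endpoints of $I$.**

Suppose $\zeta\in\mathrm{Diff}$ agrees with $\eta$ near both endpoints. The map $\gamma$ equal to $\eta$ on $I$ and to $\zeta$ elsewhere lies in $\mathrm{Diff}$. By (7),

$$
R_I(\eta)=R_I(\gamma)=R_{I'}(\gamma)=R_{I'}(\zeta)=R_I(\zeta).
$$

**Step 2: $R_I(\eta)$ does not depend on $I$.**

First let $\eta\in G$, and put

$$
r_\eta(t)=R_{(t,\infty)}(\eta)=R_{(-\infty,t)}(\eta).
$$

For $s<t$, apply monotonicity of the entropy to $(t,\infty)\subset(s,\infty)$ and to $(-\infty,s)\subset(-\infty,t)$. Together with (5), this gives

$$
r_\eta(t)\le r_\eta(s)+(t-s)E(\eta),\qquad
r_\eta(s)\le r_\eta(t)+(t-s)E(\eta).
$$

So $r_\eta$ is either identically $+\infty$, or finite and Lipschitz with constant $E(\eta)$.

In the finite case, fix $t$ and $\varepsilon$, and take $\zeta$ from Lemma 3. By Step 1, $r_\eta=r_\zeta$ near $t$. The same inequalities for $\zeta$ show that $r_\eta$ is $\varepsilon$-Lipschitz near $t$. Since $t$ and $\varepsilon$ are arbitrary, $r_\eta$ has derivative zero everywhere. Thus $r_\eta$ is constant in both cases.

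Now let $\eta\in\mathrm{Diff}$ and $p\in S^1$. Use (6) to move $p$ and $\eta(p)$ to $\infty$. By what we have just shown, $R_I(\eta)$ takes a single value on all intervals having $p$ as an endpoint. Any two distinct points are the endpoints of an interval, so this value does not depend on $p$.

**Step 3: $R_I(\eta)=0$.**

By (6) we may assume $\eta\in G$. Take $\zeta$ from Lemma 3 with $t=0$, and let $J$ be an interval on which $\zeta$ is affine. Steps 1 and 2 give

$$
R_I(\eta)=R_{(0,\infty)}(\eta)=R_{(0,\infty)}(\zeta)=R_J(\zeta)=0. \qquad\blacksquare
$$

## 5. Proof of the Theorem

Since $W$ implements $\rho$, its adjoint implements $\eta$. Given a bounded interval $(a,b)$, choose $\tilde\eta\in\mathrm{Diff}$ equal to $\eta$ on it. The vectors $W\Omega$ and $\psi_{\tilde\eta}$ define the same state on $\mathcal A(a,b)$. The Proposition therefore gives the first formula in (a).

Put $a=t$ and let $b\to+\infty$. By (N2) and continuity of the entropy along increasing algebras, the left side tends to $S_{(t,\infty)}(W\Omega\|\Omega)$. Lemma 2 gives the first formula in (b).

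We have $W^*\mathcal A(I)W=\mathcal A(\eta I)$ for bounded $I$, and hence for half-lines by (N2). Therefore

$$
S_I(\Omega\|W\Omega)=S_{\eta I}(W^*\Omega\|\Omega).
$$

The second formulas in (a) and (b) now follow from the first ones, applied to $W^*$.

Finally, let $\rho\in B(\infty)$. Then $V(\rho)$ implements $\rho$, as recalled in §2. Piecewise smoothness gives the expansion (4), with $\beta=1$, for both $\rho$ and $\eta$ on each side of $\infty$. Hence $\rho'\to1$, and $e_\rho$ and $e_\eta$ are $O(u^{-6})$. So (a) and (b) apply and all the integrals converge, which proves (c). ∎

**Remark.** As in [DIT], "piecewise smooth" includes the existence of one-sided derivatives of all orders at the break point. Some such condition is needed for the convergence in (c). For example, a diffeomorphism with $\eta'(u)=\exp(u^{-1}\sin u)$ is $C^1$ at $\infty$ with derivative $1$, but the first integral in (b) diverges. The identities (a) and (b) require no piecewise smoothness at $\infty$.
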